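\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.3cm,vmargin=3.6cm]{geometry}
\usepackage{amssymb,mathrsfs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\CP{\mathbb{CP}}
\newcommand\Oscr{\mathscr{O}}
\newcommand\Gscr{\mathscr{G}}
\newcommand\Q{\mathbf{Q}^{n-2}}
\newcommand\I{\mathrm{i}}
\newcommand\CMI{\mathrm{CMI}}
\newcommand\Flux{\mathrm{Flux}}
\newcommand\Per{\mathrm{Per}}
\newcommand\full{\mathrm{full}}

\begin{document}

\begin{center}
{\bf\Large An elementary proof of the openness of the\\ \smallskip
Gauss map assignment for minimal surfaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

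\medskip

\begin{quote}
{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
Alarc\'on and L\'opez proved that sending a full conformal minimal immersion of an open Riemann surface into $\R^n$, $n\ge3$, to its Gauss map and its flux defines an open quotient map. We give a short proof of this theorem, surjectivity included, from the classical function theory of open Riemann surfaces. The period problem is first solved by a multiplier that is allowed to have zeros, using Cramer's rule and integration by parts. The zeros are then pushed to infinity while the periods stay fixed. We also show that fullness cannot be dropped unless the surface is simply connected.

\smallskip
\noindent{\bf Keywords}\hspace*{0.1cm}
Minimal surface, Riemann surface, Gauss map, flux, Wronskian, Runge approximation.

\smallskip
\noindent{\bf Mathematics Subject Classification (2020)}\hspace*{0.1cm}
53A10, 53C42, 30F30, 30E10.
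}
\end{quote}

\section{Introduction and main results}\label{sec:intro}

\noindent
Let $M$ be a connected open Riemann surface and $n\ge3$. We write $\CMI(M,\R^n)$ for the space of conformal minimal immersions $M\to\R^n$, and $\Oscr(M,\Q)$ for the space of holomorphic maps from $M$ to the quadric
\[
 \Q=\{[z_1:\cdots:z_n]\in\CP^{n-1}\colon z_1^2+\cdots+z_n^2=0\}.
\]
Both carry the compact-open topology. A $\C^n$-valued holomorphic $1$-form $\Phi=(\phi_1,\ldots,\phi_n)$ on $M$ has a {\em period class}
\[
 \Per(\Phi)\in H^1(M,\C^n)={\rm Hom}(H_1(M,\Z),\C^n),\qquad \Per(\Phi)(C)=\int_C\Phi .
\]
We give $H^1(M,\C^n)$ and $H^1(M,\R^n)$ the topology of convergence on each homology class. Thus a basic neighborhood constrains finitely many periods, as in \cite[Section 3]{AL}. All these spaces are metrizable.

By the Weierstrass representation \cite[Section 2.3]{AFLbook}, the forms $\Phi=2\partial u$ with $u\in\CMI(M,\R^n)$ are exactly the holomorphic forms that have no zeros, satisfy $\sum_j\phi_j^2=0$, and have purely imaginary periods. The immersion, its {\em Gauss map} $\Gscr(u)\in\Oscr(M,\Q)$, and its {\em flux} $\Flux(u)\in H^1(M,\R^n)$ are given by
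\begin{equation}\label{eq:W}
 u(p)=u(p_0)+\Re\int_{p_0}^p\Phi,\qquad
 \Gscr(u)=[\phi_1:\cdots:\phi_n],\qquad
 \I\,\Flux(u)=\Per(\Phi).
\end{equation}
We call $\Phi$ {\em full} if its components are linearly independent over $\C$. A map to $\Q$ is {\em full} if no hyperplane contains its image, and $u$ is {\em full} if $\Gscr(u)$ is, or equivalently if $\partial u$ is. The subscript ``full'' marks the corresponding subspaces.

\subsection{The Gauss map assignment}
Our purpose is to give a simple proof of the following theorem.

\begin{theorem}[Alarc\'on and L\'opez {\cite[Theorem 1.1]{AL}}]\label{th:main}
For every open Riemann surface $M$ and every $n\ge3$, the map
\[
 (\Gscr,\Flux):\CMI_\full(M,\R^n)\to\Oscr_\full(M,\Q)\times H^1(M,\R^n)
\]
is continuous, surjective, and open, and is therefore a quotient map. So are its two components $\Gscr$ and $\Flux$.
\end{theorem}

Surjectivity is due to Alarc\'on, Forstneri\v c, and L\'opez \cite{AFL}, and Alarc\'on and L\'arusson \cite{ALar} showed that the map is a Serre fibration. In \cite{AL}, openness is applied to prove that a generic Gauss map violates the Osserman curvature estimate.

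The proof in \cite{AL} has three parts. Nearby Gauss maps are lifted to nearby maps into $\C^n\setminus\{0\}$ by controlling the divisor of one component. The periods on a compact domain are then adjusted with a period dominating spray. Finally, the remaining periods are prescribed by the multiplier theorem \cite[Theorem 4.1]{AFL}. That theorem carries most of the weight. Its proof combines a construction of convex integration type on arcs, Mergelyan approximation on admissible sets, sprays, and an induction with critical and noncritical steps.

We keep the strategy of \cite{AFL,AL}, which for scalar forms goes back to Gunning and Narasimhan \cite{GN}: lift the Gauss map to a form $\Phi$, and look for a zero-free holomorphic function $h$ such that $h\Phi$ has the desired periods. However, we use no result of these papers. The simplification comes from treating the two requirements on $h$ separately.
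\begin{itemize}
\item If $h$ may vanish, the problem is linear, and Cramer's rule and integration by parts solve it for all periods at once (Lemma \ref{le:linear}).
\item The zeros of $h$ form a discrete set, so any compact domain can be moved off them. Runge's theorem and a linear correction then expel the zeros from the original domain (Proposition \ref{pr:zeros}).
\end{itemize}
The same linear correction (Lemma \ref{le:correct}) gives openness, and a B\'ezout identity reduces the lifting step to one formula. Convex integration, Mergelyan's theorem, handle attachments, the implicit function theorem, and spaces of divisors are not needed.

The integration by parts is Lagrange's identity for the adjoint of a differential operator. It is the idea behind the integral-free formula of Weierstrass for null curves (see \cite[Appendix]{KUY}) and Gromov's algebraic solution of underdetermined linear differential equations \cite[Section 2.3.8]{Gromov}. Lemma \ref{le:correct} is a linear version of the period domination argument in \cite{AFL,AL}.

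\subsection{Nonfull immersions}
It is asked in \cite[Section 1.1]{AL} whether $(\Gscr,\Flux)$, $\Gscr$, and $\Flux$ remain open on the whole of $\CMI(M,\R^n)$. A short example, which plays no role in the proof of Theorem \ref{th:main}, answers this for the first two maps.

\begin{proposition}\label{pr:nonfull}
If $M$ is not simply connected and $n\ge3$, then neither $\Gscr:\CMI(M,\R^n)\to\Oscr(M,\Q)$ nor $(\Gscr,\Flux):\CMI(M,\R^n)\to\Oscr(M,\Q)\times H^1(M,\R^n)$ is open.
\end{proposition}

\subsection*{Organization of the paper}
Section \ref{sec:mult} constructs the multipliers. Theorem \ref{th:main} is deduced in Section \ref{sec:proof}, and Proposition \ref{pr:nonfull} is proved in Section \ref{sec:nonfull}.

\section{Multipliers with prescribed periods}\label{sec:mult}

\noindent
In this section $n\ge1$ is arbitrary, and a {\em form} is a $\C^n$-valued holomorphic $1$-form on $M$. We write $\Oscr(M)$ for the holomorphic functions on $M$ and $\Oscr^*(M)$ for those without zeros. If $\Phi$ is full and $0\not\equiv h\in\Oscr(M)$, then $h\Phi$ is full. A {\em Runge domain} is a connected, smoothly bounded, compact domain in $M$ whose complement has no relatively compact component. Such domains exhaust $M$.

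The goal of the section is the following nonparametric form of \cite[Theorem 4.1]{AFL}.

\begin{proposition}\label{pr:zeros}
Let $\Phi$ be a full form, $K$ a Runge domain, and $h\in\Oscr(M)$ a function without zeros on $K$. Then $h$ is a uniform limit on $K$ of functions $\varphi\in\Oscr^*(M)$ with $\Per(\varphi\Phi)=\Per(h\Phi)$.
\end{proposition}

We rely on four classical facts.
\begin{enumerate}[\rm (A)]
\item Every holomorphic line bundle on $M$ is trivial \cite[\S30]{Forster}. Hence $M$ has a scalar holomorphic $1$-form $\theta$ without zeros, and every holomorphic map $M\to\CP^{n-1}$ lifts to a holomorphic map $M\to\C^n\setminus\{0\}$.

\item Every class in $H^1(M,\C^n)$ is the period class of a form (Behnke and Stein \cite{BS}; see \cite[\S28]{Forster}).

\item Let $K$ be a Runge domain or empty, let $0\not\equiv P\in\Oscr(M)$, and let $v$ be holomorphic near $K\cup P^{-1}(0)$. Then $v$ is a uniform limit on $K$ of functions $v_k\in\Oscr(M)$ such that $(v-v_k)/P$ is holomorphic at the zeros of $P$.

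\item A zero-free holomorphic function $h$ near a Runge domain $K$ is a uniform limit on $K$ of functions in $\Oscr^*(M)$ \cite[Theorem 1.13.3]{AFLbook}.
\end{enumerate}
Fact (C) combines the theorems of Mittag-Leffler and Runge \cite[\S\S25--26]{Forster}: take $v_k=P(m+c_k)$, where $m$ is meromorphic on $M$ with the principal parts of $v/P$, and $c_k\in\Oscr(M)$ tends to $v/P-m$ on $K$. Fact (D) is also a consequence of Runge's theorem. Indeed, $H^1(M,\Z)\to H^1(K,\Z)$ is onto, so (B) gives a holomorphic $1$-form $\omega$ on $M$ with periods in $2\pi\I\Z$ such that $h=e^v\exp\int\omega$ near $K$, and one approximates $v$.

We fix $\theta$ as in (A) and write $g'=dg/\theta$, with iterates $g^{(j)}$. Convergence of forms means convergence of their quotients by $\theta$. We first solve the period problem without regard to zeros.

\begin{lemma}\label{le:linear}
Let $\Phi$ be a full form and $q\in H^1(M,\C^n)$. There is $h\in\Oscr(M)$ with $\Per(h\Phi)=q$. If $q$ vanishes on all loops in a Runge domain $L$, then $h$ can be chosen arbitrarily small on $L$.
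\end{lemma}

\begin{proof}
It suffices to prove the second assertion, since $L$ may be a disc. Write $\Phi=f\theta$, and consider the matrix $A$ with columns $f,f',\ldots,f^{(n-1)}$. Its determinant $W$ is the Wronskian of the components of $f$ in any local coordinate $z$ with $dz=\theta$. They are linearly independent, so $W\not\equiv0$.

By (B) there is a form $\omega$ with $\Per(\omega)=q$. Enlarge $L$ by a thin collar to a Runge domain $L_1$. Then $\omega$ is exact near $L_1$. Since $W^{-1}(0)$ is closed and discrete, $\omega$ has a primitive $v$ on a neighborhood of $L_1\cup W^{-1}(0)$. Applying (C) with $P=W^2$ to the components of $v$, we get $v_k\in\Oscr(M)^n$ such that $v_k\to v$ uniformly on $L_1$ and
\[
 \omega-dv_k=Wb_k\,\theta\qquad\text{with } b_k\in\Oscr(M)^n.
\]
In the interior of $L_1$ we have $Wb_k=(v-v_k)'\to0$ locally uniformly. The maximum principle, applied on small discs about the zeros of $W$, shows that $b_k\to0$ locally uniformly there as well.

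Let $a_{k,0},\ldots,a_{k,n-1}\in\Oscr(M)$ be the entries of the vector ${\rm adj}(A)\,b_k$. By Cramer's rule,
\[
 \omega-dv_k=\sum_{j=0}^{n-1}a_{k,j}\,f^{(j)}\theta .
\]
For $a\in\Oscr(M)$, integrating by parts $j$ times shows that $af^{(j)}\theta$ and $(-1)^ja^{(j)}f\theta$ differ by an exact form. Hence
\[
 h_k=\sum_{j=0}^{n-1}(-1)^j a_{k,j}^{(j)}\in\Oscr(M)
\]
satisfies $\Per(h_k\Phi)=\Per(\omega)=q$. By the Cauchy estimates, $h_k\to0$ uniformly on $L$.
\end{proof}

Next we correct small errors in the periods. It matters that the forms below need only converge on $L'$, whereas the correction is small on $L$.

\begin{lemma}\label{le:correct}
Let $L$ and $L'$ be Runge domains such that every loop in $L$ is homologous in $M$ to a loop in $L'$. Let $\Phi_k$ and $\Phi$ be full forms with $\Phi_k\to\Phi$ uniformly on $L'$, and let $q_k\to\Per(\Phi)$ in $H^1(M,\C^n)$. Then for large $k$ there are $w_k\in\Oscr(M)$ such that $\Per(w_k\Phi_k)=q_k$ and $w_k\to1$ uniformly on $L$.
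\end{lemma}

\begin{proof}
Choose loops $C_1,\ldots,C_l$ in $L$ whose classes form a basis of the image of $H_1(L,\C)$ in $H_1(M,\C)$. The linear map
\[
 \rho:H^1(M,\C^n)\to\C^{nl},\qquad \rho(q)=(q(C_1),\ldots,q(C_l)),
\]
is onto, and its kernel consists of the classes vanishing on all loops in $L$. By Lemma \ref{le:linear} there is an $nl$-dimensional subspace $V\subset\Oscr(M)$ such that
\[
 T:V\to\C^{nl},\qquad T(g)=\rho(\Per(g\Phi)),
\]
is an isomorphism. Define $T_k:V\to\C^{nl}$ in the same way with $\Phi_k$ in place of $\Phi$. The periods along $C_1,\ldots,C_l$ can be computed on loops in $L'$, so $T_k\to T$ and $e_k:=\rho(q_k-\Per(\Phi_k))\to0$. Thus $g_k=T_k^{-1}(e_k)$ is defined for large $k$. It tends to $0$ in the finite-dimensional space $V$, hence uniformly on $L$.

The class $q_k-\Per((1+g_k)\Phi_k)$ lies in $\ker\rho$. By Lemma \ref{le:linear} for $\Phi_k$, it equals $\Per(h_k\Phi_k)$ for some $h_k\in\Oscr(M)$ with $|h_k|<1/k$ on $L$. Take $w_k=1+g_k+h_k$.
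\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:zeros}]
Put $q=\Per(h\Phi)$ and $Z=h^{-1}(0)$, a closed discrete set disjoint from $K$.

\smallskip
\noindent{\em Step 1. Given a Runge domain $L\supset K$, we approximate $h$ uniformly on $K$ by functions $\tilde h\in\Oscr(M)$ that have no zeros on $L$ and satisfy $\Per(\tilde h\Phi)=q$.}

Let $p\in Z\cap L$, and let $\Omega$ be the component of $M\setminus K$ containing $p$. The open set $\Omega\setminus(Z\setminus\{p\})$ is connected, and it is not contained in $L$ because $K$ is Runge. So an isotopy of $M$ with compact support in this set carries $p$ out of $L$ (the homogeneity lemma \cite[\S4]{Milnor}). It fixes $K$ and the other points of $Z$. Repeating this for the finitely many points of $Z\cap L$, we obtain a diffeomorphism $\psi$ of $M$, isotopic to the identity and fixing $K$ pointwise, with $\psi(Z)\cap L=\varnothing$.

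Then $L'=\psi^{-1}(L)$ is a Runge domain containing $K$ on which $h$ has no zeros, and each loop in $L$ is homotopic in $M$ to a loop in $L'$. By (D) there are $\varphi_k\in\Oscr^*(M)$ tending to $h$ uniformly on $L'$. Lemma \ref{le:correct}, applied to the forms $\varphi_k\Phi\to h\Phi$ and to $q_k=q$, gives $w_k\in\Oscr(M)$ with $\Per(w_k\varphi_k\Phi)=q$ and $w_k\to1$ uniformly on $L$. For large $k$ the function $w_k\varphi_k$ has no zeros on $L$, and $w_k\varphi_k\to h$ uniformly on $K\subset L\cap L'$.

\smallskip
\noindent{\em Step 2. Passing to the limit.}
Let $0<\epsilon<\min_K|h|$, and let $K=K_0\Subset K_1\Subset\cdots$ be an exhaustion of $M$ by Runge domains. Starting from $h_0=h$, Step 1 yields functions $h_j\in\Oscr(M)$, $j\ge1$, such that
\[
 h_j\text{ has no zeros on }K_j,\qquad \Per(h_j\Phi)=q,\qquad |h_j-h_{j-1}|<2^{-j}\epsilon\ \text{ on }K_{j-1}.
\]
They converge locally uniformly to some $\varphi\in\Oscr(M)$ with $\Per(\varphi\Phi)=q$ and $|\varphi-h|<\epsilon$ on $K$. In particular $\varphi\not\equiv0$, so $\varphi$ has no zeros by Hurwitz's theorem.
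\end{proof}

\begin{corollary}\label{co:onto}
For every full form $\Phi$ and every $q\in H^1(M,\C^n)$ there is $\varphi\in\Oscr^*(M)$ with $\Per(\varphi\Phi)=q$.
\end{corollary}

\begin{proof}
Let $K$ be a smoothly bounded closed disc in $M$. Lemma \ref{le:linear} gives $g\in\Oscr(M)$ with $|g|<1$ on $K$ and $\Per(g\Phi)=q-\Per(\Phi)$. Apply Proposition \ref{pr:zeros} to $h=1+g$.
\end{proof}

For $n=1$ this recovers the existence of zero-free holomorphic $1$-forms with vanishing periods \cite{GN} and with arbitrary periods \cite{KS}.

\section{Completion of the proof of Theorem \ref{th:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Continuity holds because locally uniform convergence of harmonic maps implies that of their derivatives.

\smallskip
\noindent{\em Surjectivity.}
Let $G\in\Oscr_\full(M,\Q)$ and $F\in H^1(M,\R^n)$. By (A), $G$ has a holomorphic lift $f:M\to\C^n\setminus\{0\}$, and the form $f\theta$ is full. Corollary \ref{co:onto} gives $\varphi\in\Oscr^*(M)$ with $\Per(\varphi f\theta)=\I F$. By \eqref{eq:W}, the form $\varphi f\theta$ defines a full conformal minimal immersion with Gauss map $G$ and flux $F$.

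\smallskip
\noindent{\em Openness.}
Let $U\subset\CMI_\full(M,\R^n)$ be open and $u\in U$. Choose a Runge domain $K$ such that $U$ contains every full conformal minimal immersion that is uniformly close enough to $u$ on $K$. Let
\[
 (G_k,F_k)\to(\Gscr(u),\Flux(u))\quad\text{in }\Oscr_\full(M,\Q)\times H^1(M,\R^n).
\]
Since this space is metrizable, it suffices to show that $(G_k,F_k)\in(\Gscr,\Flux)(U)$ for large $k$.

Write $2\partial u=f\theta$ with $f=(f_1,\ldots,f_n)$. There is $a\in\Oscr(M)^n$ satisfying the B\'ezout identity
\[
 a\cdot f:=a_1f_1+\cdots+a_nf_n=1 .
\]
Indeed, $f_1\not\equiv0$, and at each zero of $f_1$ some other component of $f$ is nonzero. So the equation $a_2f_2+\cdots+a_nf_n=1$ has a holomorphic solution near $f_1^{-1}(0)$. By (C) with $P=f_1$, there are $a_2,\ldots,a_n\in\Oscr(M)$ such that $1-\sum_{j\ge2}a_jf_j$ is divisible by $f_1$, and we let $a_1$ be the quotient.

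The formula
\[
 \sigma(p,[z])=\frac{z}{a(p)\cdot z}
\]
defines a continuous $\C^n$-valued map on the open subset $\{a(p)\cdot z\ne0\}$ of $M\times\CP^{n-1}$. This set contains the graph of $\Gscr(u)$, and $\sigma(p,\Gscr(u)(p))=f(p)$. Let $g_k:M\to\C^n\setminus\{0\}$ be any holomorphic lift of $G_k$. Since $G_k\to\Gscr(u)$ uniformly on $K$, the function $a\cdot g_k$ has no zeros on $K$ for large $k$, and
\[
 \frac{g_k}{a\cdot g_k}=\sigma(\,\cdot\,,G_k(\cdot))\to f\quad\text{uniformly on }K.
\]
By (D) we can approximate $1/(a\cdot g_k)$ on $K$ by $\varphi_k\in\Oscr^*(M)$ so closely that the full forms $\Phi_k=\varphi_kg_k\theta$ tend to $2\partial u$ uniformly on $K$.

Lemma \ref{le:correct}, with $L=L'=K$ and $q_k=\I F_k$, now gives $w_k\in\Oscr(M)$ such that $\Per(w_k\Phi_k)=\I F_k$ and $w_k\to1$ uniformly on $K$. For large $k$ the function $w_k$ has no zeros on $K$, so by Proposition \ref{pr:zeros} we may assume that $w_k\in\Oscr^*(M)$. Fix $p_0\in K$. By \eqref{eq:W},
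\[
 u_k(p)=u(p_0)+\Re\int_{p_0}^pw_k\Phi_k
\]
is a full conformal minimal immersion of $M$ with Gauss map $G_k$ and flux $F_k$. The points of $K$ are joined to $p_0$ by paths in $K$ of bounded length, so $u_k\to u$ uniformly on $K$. Hence $u_k\in U$ for large $k$, as required.

\smallskip
\noindent{\em The components.}
The projections of a product of nonempty spaces are continuous, surjective, and open, so we only have to check that $\Oscr_\full(M,\Q)\neq\varnothing$. If $g\in\Oscr(M)$ is nonconstant and $s=\sum_{j=1}^{n-2}g^{2j}$, then $[1-s:\I(1+s):2g:2g^2:\cdots:2g^{n-2}]$ is a full map $M\to\Q$.
\end{proof}

\section{On nonfull immersions}\label{sec:nonfull}

\begin{proof}[Proof of Proposition \ref{pr:nonfull}]
If $(\Gscr,\Flux)$ were open then $\Gscr$ would be too, so we consider only $\Gscr$. By Corollary \ref{co:onto} there is an exact scalar holomorphic $1$-form $\eta$ without zeros. Let $u$ be a flat immersion with $2\partial u=(1,\I,0,\ldots,0)\,\eta$. The group $H_1(M,\Z)$ is free and nonzero, so (B) provides a loop $C$ and a function $g\in\Oscr(M)$ with $\int_Cg\eta=1$. For $t>0$ put
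\[
 f_t=\big(1-t^2g^2,\ \I(1+t^2g^2),\ 2tg,\ 0,\ldots,0\big).
\]
Then $[f_t]\in\Oscr(M,\Q)$, and $[f_t]\to\Gscr(u)$ as $t\to0$.

Suppose that $\Gscr$ is open. Then there are numbers $t_k>0$ and immersions $u_k\to u$ in $\CMI(M,\R^n)$ with $\Gscr(u_k)=[f_{t_k}]$. Thus $2\partial u_k=f_{t_k}\eta_k$, where
\[
 \eta_k=\partial u_{k,1}-\I\,\partial u_{k,2}\to\eta\quad\text{locally uniformly}.
\]
The third component of $u_k$ is single valued, so
\[
 0=\frac1{2t_k}\int_Cdu_{k,3}=\Re\int_Cg\eta_k\longrightarrow\Re\int_Cg\eta=1,
\]
a contradiction.
\end{proof}

\end{document}
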